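# The Optimal Size of Weakly Null and $\ell_1$ Refinements in Banach Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Odell, Rosenthal and Schlumprecht proved that a sequence $(F_n)$ of finite dimensional subspaces of a Banach space, with $\dim F_n\to\infty$, admits subspaces $G_n\subset F_{k_n}$, with $\dim G_n\to\infty$, which form either a weakly null FDD or an $\ell_1$-FDD. We determine how much dimension can be kept: one can always achieve $\dim G_n\ge\varphi(\dim F_{k_n})$ if and only if $\log\varphi(d)=O((\log d)^{2/3})$. This condition is necessary even in spaces not containing $\ell_1$.

The proof rests on two finite dimensional results, a stabilization principle for sublinear functionals and a matching distortion principle.

## §1. Introduction

The scalar field $\mathbb K$ is $\mathbb R$ or $\mathbb C$. We write $S_X$ and $Ba(X)$ for the unit sphere and unit ball of $X$, and we use the terminology of [ORS]. A sequence $(F_n)$ of finite dimensional subspaces of $X$ is *large* if $\dim F_n\to\infty$. A *refinement* of it is a sequence of subspaces $G_n\subset F_{k_n}$ with $k_1<k_2<\cdots$. Such a sequence is

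- an *FDD* if it is a Schauder decomposition of its closed span;
- *weakly null* if $\|f|_{G_n}\|\to0$ for each $f\in X^*$;
- an *$\ell_1$-FDD* if, for some $\delta>0$, $\|\sum x_n\|\ge\delta\sum\|x_n\|$ for all finite sums with $x_n\in G_n$.

The main theorem of [ORS], an analogue for subspaces of Rosenthal's $\ell_1$-theorem [R1], says that every large sequence has a large refinement which is a weakly null FDD or an $\ell_1$-FDD. Its proof passes to refinements transfinitely often and gives no estimate for $\dim G_n$. We know of no later estimate.

Given $\varphi:\mathbb N\to[1,\infty)$, call $(G_n)$ a *$\varphi$-refinement* if $\dim G_n\ge\varphi(\dim F_{k_n})$ for all $n$. Put
$$\varphi_C(d)=\exp\big(C(\log d)^{2/3}\big).$$
Our main result identifies all the possible rates.

**Theorem 1.** *For $\varphi:\mathbb N\to[1,\infty)$ the following are equivalent.*

(a) *There is a $C$ with $\varphi(d)\le\varphi_C(d)$ for all large $d$.*

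(b) *Every large sequence in every Banach space has a $\varphi$-refinement which is a weakly null FDD or an $\ell_1$-FDD.*

(c) *Every large sequence in every Banach space not containing $\ell_1$ has a weakly null $\varphi$-refinement.*

The Schur property excludes the weakly null alternative, so we obtain the following.

**Corollary 2.** *In a space with the Schur property, every large sequence has, for every $C$, a $\varphi_C$-refinement which is an $\ell_1$-FDD.*

Theorem 1 will be deduced from two finite dimensional principles. By a *gauge* on a normed space we mean a sublinear function $p$ with $0\le p\le\|\cdot\|$.

**Stabilization Principle.** *For every $C\ge1$ there is a $D\ge1$ with the following property. Let $m\in\mathbb N$, $\eta>0$ and $d\ge d_0(C,m,\eta)$. If $\mathcal P$ is a set of at most $m$ gauges on a $d$-dimensional normed space $F$, then there is a subspace $G\subset F$ with $\dim G\ge\varphi_C(d)$ and*
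$$\Big(\sup_{S_G}p\Big)^2\le D\inf_{S_G}p+\eta\qquad(p\in\mathcal P).$$

It is essential that $D$ depends on neither $m$ nor $\eta$.

**Distortion Principle.** *For every $m\in\mathbb N$ and $\varepsilon>0$ there is a $C$ such that, for all large $d$, there are norms $p_1,\dots,p_m$ on $\mathbb K^d$ with the following property. Every subspace of dimension at least $\varphi_C(d)$ contains, for each $c\le m$, a vector $z\ne0$ with*
$$p_{c'}(z)\le\varepsilon\,p_c(z)\quad\text{for all }c'\ne c .$$
*The norms are invariant under permutations and unimodular multiplications of the coordinates.*

Together the principles also give the sharp rate for a single operator.

**Corollary 3.** *Fix $0<\varepsilon<1$. Condition* (a) *holds if and only if there is a $\delta>0$ such that, for all large $d$, every contraction $T$ from a $d$-dimensional normed space to another normed space has a restriction to a subspace of dimension at least $\varphi(d)$ which has norm at most $\varepsilon$ or is bounded below by $\delta$.*

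For one direction take $p(x)=\|Tx\|$, $\eta=\varepsilon^2/2$ and $\delta=\varepsilon^2/(2D)$. For the other take the identity from $(\mathbb K^d,p_1+p_2)$ to $(\mathbb K^d,p_1)$, with the parameter of the Distortion Principle sufficiently small.

The stabilization used in [ORS] is due to Milman (see [MS]). It applies to all Lipschitz functions, but it goes through Dvoretzky's theorem, which guarantees only logarithmic dimension. The closest quantitative result is the theorem of Alon and Milman [AlM], which finds a copy of $\ell_2^k$ or $\ell_\infty^k$ with $k\ge\exp(c\sqrt{\log d})$. That bound is optimal, so an argument which first passes to one of these two spaces cannot go beyond the exponent $1/2$. Quantitative forms of Krivine's theorem [K] and symmetric block bases are studied in [AM] and [G1]. Tower-type bounds for block stabilization on the positive sphere of $\ell_\infty^n$ are given in [O]. The Distortion Principle is a finite dimensional counterpart of the biorthogonal distortion of [OS]. Other borrowed ideas are credited where they are used.

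The theorem of [ORS] also holds for block refinements with respect to given bases with uniformly bounded basis constants. Theorem 1 does not extend in this way. At the end of §4 we show that block refinements cannot keep dimension $\exp((\log d)^\beta)$ for any $\beta>1/2$.

**Problem.** What is the optimal rate for block refinements?

## §2. Proof of Theorem 1

The implication (b)⇒(c) is clear.

*Proof of* (a)⇒(b). We may assume that $X$ is separable and that $\varphi=\varphi_C$ with $C\ge1$. Let $D$ be given by the Stabilization Principle. Let $K=Ba(X^*)$, which is compact and metrizable in the weak\* topology. For nonempty $A\subset K$ define the gauge
$$p_A(x)=\max\Big(0,\ \sup_{f\in A}\operatorname{Re}f(x)\Big).$$
We claim that there is a function $v$, from the nonempty subsets of $K$ to $[0,1]$, with the following property.

(1) For every finite family $\mathcal A$ of such sets, every $\eta>0$ and every $k_0$, there are $k>k_0$ and $G\subset F_k$ with $\dim G\ge\varphi(\dim F_k)$ and
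$$v(A)^2/D-\eta\le p_A(x)\le v(A)+\eta\qquad(A\in\mathcal A,\ x\in S_G).$$

Indeed, the triples $(\mathcal A,\eta,k_0)$ form a directed set, with $\mathcal A$ and $k_0$ increasing and $\eta$ decreasing. For each triple, choose $k>k_0$ and $G\subset F_k$ by the Stabilization Principle. The resulting net of functions $A\mapsto\sup_{S_G}p_A$ has a pointwise cluster point $v$ by Tychonoff's theorem, and $v$ satisfies (1).

If $A$ is finite, then $v(A)=0$, since $A$ annihilates a unit vector of $G$ once $\dim G>|A|$. In both cases below, the spaces $G_n\subset F_{k_n}$ are chosen successively by (1), so they form a $\varphi$-refinement.

**Case 1:** *For every $\varepsilon>0$, $K$ is covered by countably many sets $A$ with $v(A)\le\varepsilon$.*

List the sets used for $\varepsilon=1,\frac12,\frac13,\dots$ as $A_1,A_2,\dots$. Given $G_1,\dots,G_{n-1}$, take a finite nonempty symmetric set $B_n\subset K$ with $p_{B_n}(y)\ge(1-4^{-n})\|y\|$ on their span. Choose $G_n$ so that, on $S_{G_n}$,
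$$p_{B_n}\le4^{-n}\qquad\text{and}\qquad p_{A_i}\le v(A_i)+1/n\quad(i\le n).$$
If $f\in A_i$, then $\limsup\|f|_{G_n}\|\le v(A_i)$. Hence $(G_n)$ is weakly null.

For $y\in G_1+\dots+G_{n-1}$ and $x\in G_n$ we have $\|y+x\|\ge(1-3\cdot4^{-n})\|y\|$. This is trivial if $\|x\|\ge2\|y\|$, and otherwise it follows by testing with $B_n$. Since $\prod(1-3\cdot4^{-n})>0$, the sequence $(G_n)$ is an FDD.

**Case 2:** *For some $\varepsilon>0$ there is no such cover.*

Let $O$ be the union of all open subsets of $K$ which have such a cover. By the Lindelöf property $O$ has one too, so $K_0=K\setminus O$ is nonempty. If $V$ is open and $U=V\cap K_0\neq\emptyset$, then $v(U)>\varepsilon$. Otherwise $V\subset O\cup U$ would have a cover and would lie in $O$.

We now build a tree of open sets, as in [ORS]. Put $\delta=\varepsilon^2/(2D)$ and $\Pi_0=\{K_0\}$. Given a finite family $\Pi_{n-1}$ of nonempty relatively open subsets of $K_0$, choose $G_n$ with $p_U>\delta$ on $S_{G_n}$ for all $U\in\Pi_{n-1}$. The sphere $S_{G_n}$ is compact, and $(x,f)\mapsto f(x)$ is continuous on $S_{G_n}\times K$. So there is a finite family $\Pi_n$ of nonempty relatively open sets such that, for every $x\in S_{G_n}$ and $U\in\Pi_{n-1}$, some $U'\in\Pi_n$ satisfies
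$$U'\subset U\qquad\text{and}\qquad\operatorname{Re}f(x)>\delta\quad(f\in U').$$
Given $x_n\in S_{G_n}$ for $n\le N$, following these sets yields one $f\in K_0$ with $\operatorname{Re}f(x_n)>\delta$ for all $n\le N$. Thus $\|\sum a_nx_n\|\ge\delta\sum a_n$ for $a_n\ge0$, and $(G_n)$ is an $\ell_1$-FDD. ∎

For the remaining implication, recall that a bounded set is *weakly precompact* if each sequence in it has a weak Cauchy subsequence. We use the following known form of the factorization theorem of [DFJP].

*Fact.* If $W$ is weakly precompact in a Banach space $Z$, there are a Banach space $X$ not containing $\ell_1$ and a bounded injective operator $J:X\to Z$ with $W\subset J(Ba(X))$.

Indeed, the absolutely convex hull $W'$ of $W$ is weakly precompact (see [R2]). Lemma 1 of [DFJP] and its construction give $J$ with $J^{**}$ injective and $W'\subset J(Ba(X))\subset 2^nW'+2^{-n}Ba(Z)$ for all $n$. So $J(Ba(X))$ is weakly precompact. Since $J^*$ has dense range, $Ba(X)$ is weakly precompact too.

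*Proof of* (c)⇒(a). Suppose that (a) fails. We use a coding in the manner of [MR] and [G2]. We construct spaces $F_n$ and finite sets $T_n\subset F_1^*\times\dots\times F_n^*$, starting with $T_0=\{\emptyset\}$.

Given $T_{n-1}$, apply the Distortion Principle with $m=|T_{n-1}|$ and $\varepsilon=1/m$. Choose a sufficiently large $d_n\ge n$ with $\varphi(d_n)\ge\varphi_C(d_n)$ for the resulting $C$. We obtain norms $p_t$, $t\in T_{n-1}$, on $F_n=\mathbb K^{d_n}$. With $|x|_n=\sum_tp_t(x)$ we have:

(2) Every subspace of $F_n$ of dimension at least $\varphi(d_n)$ contains, for each $t\in T_{n-1}$, a vector $x$ with $|x|_n=1$ and $p_t(x)\ge1/2$.

Choose finite sets $A_t\subset F_n^*$, containing $0$, with $p_t/2\le\max_{f\in A_t}|f|\le p_t$. Put $T_n=\{(t,f):t\in T_{n-1},\ f\in A_t\}$.

Let $\Gamma$ be the compact metrizable space of sequences $\gamma=(\gamma_n)$ with $(\gamma_1,\dots,\gamma_n)\in T_n$ for all $n$. Define injective operators $J_n:F_n\to C(\Gamma)$ by $(J_nx)(\gamma)=\gamma_n(x)$. We claim that
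$$W=\bigcup_n\{J_nx:|x|_n\le1\}$$
is weakly precompact. It suffices to consider $w_i=J_{n_i}x_i$ with $|x_i|_{n_i}\le 1$ and $n_i\to\infty$. For $s\in\mathbb N$, at most $s$ nodes $t\in T_{n_i-1}$ have $p_t(x_i)>1/s$. Hence $\{|w_i|>1/s\}$ is covered by $s$ cylinders whose diameters tend to $0$. Along a subsequence these cylinders converge to at most $s$ points. By diagonalization, a subsequence of $(w_i)$ tends to $0$ off a countable set. A further subsequence converges at every point, and is therefore weak Cauchy.

Take $X$ and $J$ from the Fact, and identify $F_n$ with $J^{-1}J_nF_n\subset X$. Then $\|x\|_X\le|x|_n$ on $F_n$. Let $G_n\subset F_{k_n}$ be any $\varphi$-refinement. Define $\gamma\in\Gamma$ recursively. If $k$ is not among the $k_n$, put $\gamma_k=0$. If $k=k_n$, apply (2) with $t=(\gamma_1,\dots,\gamma_{k-1})$ to get $x_n\in G_n$ and $\gamma_k\in A_t$ with $\|x_n\|_X\le1$ and $|\gamma_k(x_n)|\ge1/4$. The functional $x\mapsto(Jx)(\gamma)$ shows that $(G_n)$ is not weakly null. ∎

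## §3. Proof of the Stabilization Principle

Besides Gaussian concentration and Khintchine's inequality, we use three standard results. Below, $(\epsilon_j)$ denotes independent random signs.

*The Dvoretzky–Rogers lemma* (see [MS]). A $d$-dimensional normed space contains $\lfloor d/2\rfloor$ unit vectors $x_j$ with $\|\sum a_jx_j\|\le8\|a\|_2$ for all scalars $a_j$. The real case holds with constant $4$ and implies the complex case.

*The comparison theorem* [LT, Theorem 4.12]. If $T\subset\mathbb R^n$ is bounded and $\phi_j:\mathbb R\to\mathbb R$ are $1$-Lipschitz with $\phi_j(0)=0$, then
$$\mathbb E\sup_{t\in T}\Big|\sum\epsilon_j\phi_j(t_j)\Big|\le2\,\mathbb E\sup_{t\in T}\Big|\sum\epsilon_jt_j\Big| .$$

*Talagrand's inequality* ([T2]; see [Ta, Theorem 2.1.13]). If $V$ has independent scalar coordinates of modulus at most $1$, and $\phi$ is convex and $1$-Lipschitz for the Euclidean norm, then $\mathbb P(|\phi(V)-\mathbb E\phi(V)|>t)\le C_0e^{-c_0t^2}$. Here $C_0,c_0>0$ are absolute constants.

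By the Hahn–Banach theorem, each gauge on $F$ has the form $p(x)=\max_{f\in K_p}\operatorname{Re}f(x)$ with $K_p\subset Ba(F^*)$ compact. For a finite family $(x_j)_{j\in I}$ put
$$\beta_p(I)=\max_{|a_j|\le1}p\Big(\sum_{j\in I}a_jx_j\Big)=\max_{f\in K_p}\sum_{j\in I}|f(x_j)| .$$
We omit the subscript when $p$ is the norm. Let $\mu(n)$ be the minimum of $\beta$ over all families of $n$ vectors of norm at least $1$ in $F$. The function $\mu$ is nondecreasing and $\mu\ge1$.

The next lemma is the selector argument of Giné and Zinn [GZ]; compare Talagrand's proof [T1] of the Alon–Milman theorem.

**Lemma 4.** *If $n>64$ and $\|x_j\|\ge1$ for $j\le n$, then $\mu(\lceil\sqrt n/2\rceil)\le16\,\mathbb E\|\sum\epsilon_jx_j\|$.*

*Proof.* Let $E$ denote the expectation in the statement, and let $u$ range over the real parts of members of $Ba(F^*)$. Khintchine's inequality gives $\sum|u(x_j)|\le\sqrt{2n}\,E$. Let $\delta_j,\delta_j'$ be independent $\{0,1\}$-valued variables of mean $n^{-1/2}$. By symmetrization and the comparison theorem,
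$$\mathbb E\sup_u\sum\delta_j|u(x_j)|\le\sqrt2E+\mathbb E\sup_u\sum\epsilon_j|\delta_j-\delta_j'|\,|u(x_j)|\le4E .$$
Thus $I=\{j:\delta_j=1\}$ satisfies $\mathbb E\beta(I)\le8E$, and $\beta(I)\le16E$ with probability at least $1/2$. By Chebyshev's inequality, $\mathbb P(|I|<\sqrt n/2)\le4/\sqrt n<1/2$. ∎

Now fix $C,m,\eta$, add the norm to $\mathcal P$, and put $k=\lceil\varphi_C(d)\rceil$. Throughout, $d$ is large and limits are taken as $d\to\infty$, uniformly in $F$ and $\mathcal P$. The constants implied by $\lesssim$ and $\approx$ depend only on $C$.

Take $x_1,\dots,x_{\lfloor d/2\rfloor}$ from the Dvoretzky–Rogers lemma. Let $\gamma_j$ be independent standard Gaussians, with independent standard real and imaginary parts if $\mathbb K=\mathbb C$. Put $E_p=\mathbb E\,p(\sum\gamma_jx_j)$ and $E=\mathbb E\|\sum\gamma_jx_j\|$.

**Case 1:** $E\ge k$.

Here Milman's argument applies. With independent copies $\gamma_{sj}$, put $Ya=\sum_{s\le k}\sum_ja_s\gamma_{sj}x_j$ for $a\in\mathbb K^k$. If $\|a\|_2=1$, then
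$$\mathbb P\big(|p(Ya)-E_p|>k^{3/4}\big)\le2\exp(-k^{3/2}/128).$$
The Euclidean sphere has a $1/d$-net of at most $(3d)^{2k}$ points, and $k\log d=o(k^{3/2})$. Moreover $\sum|\gamma_{sj}|^2\le d^2$, and hence $\|Y\|\le8d$, with probability $1-o(1)$. So some $Y$ satisfies $|p(Ya)-E_p|\le k^{3/4}+8$ for all $p\in\mathcal P$ and all $\|a\|_2=1$. Its range $G$ has dimension $k$, and $p=E_p/E+o(1)$ on $S_G$. This proves the principle in Case 1.

From now on let $E<k$. By Jensen's inequality $\mathbb E\|\sum\epsilon_jx_j\|\le2k$. Let $r$ be the largest integer with $k^{8^r}\le d^{1/3}$. Then $r\to\infty$ and $8^r\le(\log d)^{1/3}$. Put $\tau(j)=\log\mu(k^j)$ and $B=10^4C^3$. Lemma 4 and the inequality $8^r>\log d/(24\log k)$ give
$$\tau(8^r)\le2\log k\le B\,8^{2r}. \tag{3}$$
The second inequality is where the exponent $2/3$ is used. Let $i_0=\lfloor2r/5\rfloor$, and let $i$ be the least integer in $[i_0,r]$ with
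$$\tau(8^i)\le B\,8^{3i-r}.$$

**Case 2:** $i=i_0$.

With $J=8^i$ we have $J\to\infty$ and $\tau(J)=o(J)$. Take a new family $(x_j)_{j\in I}$ of $k^J$ vectors of norm at least $1$ with $\beta(I)=e^{\tau(J)}$. Put $\varepsilon=\min(1/8,\eta/16)$.

As long as there are $I'\subset I$ and $p\in\mathcal P$ with
$$|I'|=|I|/k^2\qquad\text{and}\qquad\beta_p(I')<\beta_p(I)-\varepsilon\beta(I),$$
replace $I$ by $I'$. Each step multiplies $\sum_p\beta_p(I)\ge1$ by at most $1-\varepsilon/(m+1)$. So the process stops after $o(J)$ steps, at a set $I$ whose size is divisible by $k^2$.

Split $I$ into $k^2$ equal pieces. Assign distinct pieces to the triples $(s,p,\zeta)$, where $s\le k$, $p\in\mathcal P$, and $\zeta\in\mathbb K$ satisfies $\zeta^4=1$. For the piece $I'$ of such a triple, choose $f\in K_p$ and a unimodular combination $u_{s,p,\zeta}$ of $(x_j)_{j\in I'}$ with $f(u_{s,p,\zeta})=\beta_p(I')$. Since the process has stopped,
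$$f(u_{s,p,\zeta})\ge\beta_p(I)-\varepsilon\beta(I),\qquad\sum_{j\in I\setminus I'}|f(x_j)|\le\varepsilon\beta(I).$$

Put $y_s=\sum_{p,\zeta}\zeta u_{s,p,\zeta}$. If $\|a\|_\infty=1$, choose $s$ and $\zeta$ with $\operatorname{Re}(\zeta a_s)\ge1/2$. Testing with the functional of $(s,p,\zeta)$ gives
$$\tfrac12\beta_p(I)-2\varepsilon\beta(I)\le p\Big(\sum a_sy_s\Big)\le\beta_p(I).$$
In particular $\beta(I)/4\le\|\sum a_sy_s\|\le\beta(I)$. Hence the span $G$ of the $y_s$ has dimension $k$, and $\sup_{S_G}p\le8\inf_{S_G}p+16\varepsilon$. This proves the principle in Case 2.

**Case 3:** $i>i_0$.

Put $L=8^{i-1}$, $M=\mu(k^{8L})$ and $A=1024B$. By minimality, $\tau(L)>B\,8^{3i-3-r}\to\infty$. Together with (3) and the choice of $i$, this gives
$$L\to\infty,\quad M\to\infty,\quad M\le k^2,\quad\log M\le AL^2/16,\quad\mu(k^L)\ge M^{1/512}. \tag{4}$$

*Step 1: Blocking.* We use a form of James's argument [J]. Define $\lambda>0$ by $k^{4L\lambda}=M$, and put $\Lambda=k^{7\lambda}=M^{7/(4L)}$. Among all families $(x_j)_{j\le N}$ of vectors of norm at least $1$, with $1\le N\le k^{8L}$, choose one minimizing $\beta N^{-\lambda}$. The minimum is at most $Mk^{-8L\lambda}=k^{-4L\lambda}$. Hence $N\ge k^{4L}$ and $\beta\le M$.

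Take a maximal disjoint collection of index sets $S$ with $|S|\le k^6$ and $\beta(S)>\Lambda$. It has fewer than $N/k^7$ members. Otherwise, normalizing a combination of norm $\beta(S)$ on each $S$ would give a family of at least $N/k^7$ unit vectors whose value of $\beta$ is less than $1/\Lambda$ times the original one. This contradicts minimality.

Discard these sets and relabel. We now have
$$N\ge k^{4L}/2,\qquad\beta(\{1,\dots,N\})\le M,\qquad\beta(S)\le\Lambda\ \text{ if }|S|\le k^6 . \tag{5}$$

*Step 2: Averaging.* As in [AM] and [G1], we shall use random combinations of the $x_j$. Give $\Omega=(-\infty,L]$ the probability measure with $\mathbb P((-\infty,u])=k^{u-L}$. Let $\omega_j$ have this law, and let $\zeta_j$ be uniform on the unimodular scalars, all independent. For bounded measurable $h:\Omega\to\mathbb K$ put
$$\Phi_p(h)=\mathbb E\,p\Big(\sum_{j\le N}\zeta_jh(\omega_j)x_j\Big),$$
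and write $\Phi$ when $p$ is the norm.

Each $\Phi_p$ is a seminorm, and $\Phi_p\le\Phi\le M\|\cdot\|_\infty$. It depends only on the law of $|h|$, and by convexity it is monotone in $|h|$. Hence it is monotone under stochastic domination. Since $2\sqrt{hh'}\le th+h'/t$ for all $t>0$,
$$\Phi_p(\sqrt{hh'})^2\le\Phi_p(h)\,\Phi_p(h')\qquad(h,h'\ge0). \tag{6}$$

The number of $j$ with $\omega_j\le0$ is binomial with mean at least $k^{3L}/2$, so it exceeds $4k^{2L}$ with probability at least $1/2$. Lemma 4, applied conditionally to the vectors $\zeta_jx_j$, gives $\Phi(1_{(-\infty,0]})\ge\mu(k^L)/32$. By (4),
$$1\le\Lambda=o\big(\Phi(1_{(-\infty,0]})\big). \tag{7}$$

*Step 3: Choice of a profile.* This step replaces the approximate eigenvector in the proof of Krivine's theorem. For $c\ge0$ define
$$g_c(u)=\exp\big(-A\max(u-c,0)^2\big),\qquad\psi(c)=\log\Phi(g_c).$$
The function $\psi$ is continuous, and $0\le\psi\le AL^2/16$ by (4) and (7). Fix $c\ge0$ maximizing $\psi(c)-4A(c-L/4)^2$. Then $L/8\le c\le3L/8$. With $g=g_c$ and $\theta=\exp(8A(c-L/4))$, maximality gives
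$$\Phi(g_{c+\sigma})\le e^{4A\sigma^2}\theta^\sigma\Phi(g)\qquad(-1\le\sigma\le2).$$

Put $\rho=g_{c+1}/(\theta g)$. For fixed $u$, the function $\sigma\mapsto\log g_{c+\sigma}(u)$ has a $2A$-Lipschitz derivative. So on $[-1,2]$ it differs by at most $2A$ from the affine function which agrees with it at $0$ and $1$. Thus
$$g_{c+\sigma}\approx\theta^\sigma g\rho^\sigma\qquad\text{and}\qquad\Phi(g\rho^\sigma)\lesssim\Phi(g)\qquad(-1\le\sigma\le2). \tag{8}$$
Let $g_-=g\min(1,\rho)$ and $g_+=g\max(1,\rho)$. Then $g_+^2=g_-\cdot g\max(\rho^2,\rho^{-1})$. By (6) and (8),
$$\Phi_p(g_+)^2\lesssim\Phi_p(g_-)\,\Phi(g). \tag{9}$$
Since $g_-\le g\le g_+$, taking $p$ to be the norm gives $\Phi(g_-)\approx\Phi(g)\approx\Phi(g_+)$.

*Step 4: Disjoint copies of the profile.* The set $\Omega'=(-\infty,L-1]$ has measure $1/k$. Choose disjointly supported $h_1,\dots,h_k:\Omega\to[0,1]$, each with the law of $g1_{\Omega'}$. For $a\in\mathbb K^k$ let $(a_s^*)$ be the nonincreasing rearrangement of $(|a_s|)$. With $\sigma_s=\log s/\log k\in[0,1]$, put
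$$h_a=\sum_sa_sh_s,\qquad H_a=\max_sa_s^*g_{c+\sigma_s},\qquad[a]=\max_sa_s^*\theta^{\sigma_s}.$$
Then $[a]\ge\|a\|_\infty$, and by (8),
$$[a]\,g_-\lesssim H_a\lesssim[a]\,g_+ . \tag{10}$$
We claim that
$$\Phi_p(H_a)-\|a\|_\infty\le\Phi_p(h_a)\lesssim\Phi_p(H_a). \tag{11}$$

Fix $y>0$, and put $t_s=\mathbb P(a_s^*g>y)$ and $t=\max_sst_s$. The upper level sets of the functions $g_{c+\sigma}$ are nested half-lines, and $\mathbb P(a_s^*g_{c+\sigma}>y)=\min(1,k^\sigma t_s)$ for $\sigma\ge0$. Therefore
$$\mathbb P(H_a>y)=\min(1,t),\qquad\mathbb P(|h_a|>y)=\sum_s\min(t_s,1/k).$$
Since $(t_s)$ is nonincreasing and $t_s\le t/s$, the last sum lies between $\min(t,1/k)$ and $\min(1,(1+\log k)t)$.

The lower bound says that $|h_a|$ stochastically dominates $H_a1_{\Omega'}$. Outside $\Omega'$ we have
$$H_a\le\|a\|_\infty e^{-A(L-2-c)^2}\le\|a\|_\infty/M .$$
This proves the first inequality in (11).

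The upper bound says that $|h_a|$ is stochastically dominated by $\max_sa_s^*g_{c+\sigma_s+\kappa}$, where $k^\kappa=1+\log k$. On $\Omega$ this function is at most $e^{2AL\kappa}H_a$. Since $L\le(\log d)^{1/3}\le\sqrt{\log k}$, we have $L\kappa\to0$. This proves the second inequality.

*Step 5: Concentration.* Define a random operator by $Ya=\sum_j\zeta_jh_a(\omega_j)x_j$. We claim that some realization satisfies
$$|p(Ya)-\Phi_p(h_a)|\le5\Lambda\|a\|_\infty\qquad(a\in\mathbb K^k,\ p\in\mathcal P). \tag{12}$$
For $f\in Ba(F^*)$ let $S_f=\{j:|f(x_j)|>M/k^6\}$. By (5) and (4), $|S_f|\le k^6$ and
$$\sum_{j\in S_f}|f(x_j)|\le\Lambda,\qquad\sum_{j\notin S_f}|f(x_j)|^2\le M^2/k^6\le k^{-2}.$$
Hence the function
$$\tilde p(v)=\sup_{f\in K_p}\operatorname{Re}\sum_{j\notin S_f}v_jf(x_j)$$
is convex and $1/k$-Lipschitz, and it is within $\Lambda$ of $p(\sum v_jx_j)$ when $\|v\|_\infty\le1$.

Fix $a$ with $\|a\|_\infty\le1$. By Talagrand's inequality, $|p(Ya)-\Phi_p(h_a)|\le2\Lambda+1$ except with probability $C_0e^{-c_0k^2}$. The unit ball of $\ell_\infty^k$ has a $1/M$-net of at most $(3M)^{2k}=e^{o(k^2)}$ points. Both $p(Ya)$ and $\Phi_p(h_a)$ are $M$-Lipschitz in $a\in\ell_\infty^k$. A union bound gives (12).

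Finally, let $[a]=1$. By (10), (11) and (12),
$$\Phi_p(g_-)\lesssim p(Ya)+\Lambda,\qquad p(Ya)\lesssim\Phi_p(g_+)+\Lambda .$$
By (7), $\Lambda=o(\Phi(g))$. Taking $p$ to be the norm gives $\|Ya\|\approx\Phi(g)$, so the range $G$ of $Y$ has dimension $k$. By (9),
$$\Big(\sup_{S_G}p\Big)^2\lesssim\frac{\Phi_p(g_+)^2}{\Phi(g)^2}+o(1)\lesssim\frac{\Phi_p(g_-)}{\Phi(g)}+o(1)\lesssim\inf_{S_G}p+o(1).$$
The implied constants depend only on $C$, which completes the proof. ∎

## §4. Proof of the Distortion Principle

Put $\ell=\lceil(\log d)^{1/3}\rceil$, $R=e^{\ell^2}$ and $q_j=\ell^2/j$ for $1\le j\le2\ell$. For $x\in\mathbb K^d$ let
$$\nu_j(x)=e^{-j^2/2}\|x\|_{q_j},\qquad\nu(x)=(\nu_j(x))_{j\le2\ell}.$$
We first show that every subspace of high dimension contains many vectors whose images under $\nu$ are almost disjointly supported, with control on the size of the supports. A second family of norms then reduces these supports to single points.

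We shall twice use the following consequence of the triangle inequality. If $\pi=(\pi_j)$ is a family of seminorms, and $y_a$ is the restriction of $\pi(z_a)$ to a set $E_a$, where the $E_a$ are disjoint, then
$$\Big\|\pi\Big(\sum_az_a\Big)-\sum_ay_a\Big\|_1\le\sum_a\|\pi(z_a)-y_a\|_1 . \tag{13}$$

**Lemma 5.** *Fix $r\ge2$. Let $d$ be large, and let $G\subset\mathbb K^d$ have dimension at least $R^{3r+10}$. Then there are a convex sequence $(b_j)_{j\le2\ell}$ with $0\le b_{j+1}-b_j\le\ell$, and vectors $z(s)\in G$ for $2\le s\le r$, such that*
$$\tfrac13e^{\psi_j(s)}\le\nu_j(z(s))\le3e^{\psi_j(s)},\qquad\text{where }\psi_j(s)=b_j-j^2/2+js .$$

*Proof.* The Dvoretzky–Rogers lemma, applied to $(G,\|\cdot\|_\infty)$, gives $\lfloor\dim G/2\rfloor$ vectors $x_i\in G$ with $\|x_i\|_\infty=1$ and $\sum_i|x_i(\omega)|^2\le64$ at every coordinate $\omega$. Obtain $x_i'$ from $x_i$ by deleting the coordinates of modulus at most $R^{-r-3}$. Each coordinate lies in the support of at most $64R^{2r+6}$ of the $x_i'$. Since $d^{1/q_j}\le R^2$,
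$$1\le\|x_i'\|_{q_j}\le R^2,\qquad\|x_i-x_i'\|_{q_j}\le R^{-r-1}.$$

The sequence $(\lfloor\log\|x_i'\|_{q_j}\rfloor)_j$ takes at most $(2\ell^2+1)^{2\ell}\le R/4$ values. So it is constant on a set $I$ of at least $R^{3r+9}$ indices. Fix one $i\in I$ and put $b_j=\log\|x_i'\|_{q_j}$. By Hölder's inequality $(b_j)$ is convex, and its increments lie between $0$ and $\ell^{-2}\log d\le\ell$.

Fix $s$ and let $t=\lceil R^s\rceil\le2R^r$. Choose $i_1,\dots,i_t$ independently and uniformly from $I$, and put $z'=\sum_ax_{i_a}'$. Let $\rho(\omega)$ be the number of $a$ with $x_{i_a}'(\omega)\ne0$. For $q=q_j$ and $\rho\ge1$ we have $\rho^q\le R^{\log\rho}\le R^{\rho-1}$. Hence
$$\Big||z'(\omega)|^q-\sum_a|x_{i_a}'(\omega)|^q\Big|\le\big(R^{\rho(\omega)-1}-1\big)\sum_a|x_{i_a}'(\omega)|^q .$$
Condition on $i_a$, with $x_{i_a}'(\omega)\ne0$. Then $\rho(\omega)-1$ is binomial with fewer than $t$ trials and success probability at most $64R^{-r-3}$. So the conditional mean of $R^{\rho(\omega)-1}-1$ is at most $e^{128/R^2}-1\le256/R^2$. The numbers $\|x_i'\|_q^q$, $i\in I$, agree within a factor $e^q\le R$. Summing over $\omega$, we get
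$$\mathbb E\Big|\|z'\|_q^q-\sum_a\|x_{i_a}'\|_q^q\Big|\le\frac{256}R\,t\min_{i\in I}\|x_i'\|_q^q .$$

Since $\ell/R\to0$, Markov's inequality gives a choice for which this error is at most $\frac t2\min_{i\in I}\|x_i'\|_q^q$ for all $2\ell$ values of $q$. As $q_j\ge\ell/2\to\infty$ and $R^{s/q_j}=e^{js}$, the norm $\|z'\|_{q_j}$ is then within a factor $e+o(1)$ of $e^{b_j+js}\ge1$. Put $z(s)=\sum_ax_{i_a}$. Since $\|z(s)-z'\|_{q_j}\le2/R$, the lemma follows. ∎

**Lemma 6.** *For every $n_0$ there is an $r$ with the following property. If $d$ is large and $G$ satisfies the conclusion of Lemma 5, then there are $n\ge n_0$, vectors $z_1,\dots,z_n\in G$, and disjoint sets $E_1,\dots,E_n$ of size at most $n^6$, such that the restriction $y_a$ of $\nu(z_a)$ to $E_a$ satisfies*
$$\|y_a\|_1=1,\qquad\|\nu(z_a)-y_a\|_1\le n^{-8}.$$

*Proof.* Let $r$ be a large even integer and let $\ell>r$. Put $\Psi(s)=\max_j\psi_j(s)$, and let $j(s)$ be the largest maximizing index. Then $j(s)$ is nondecreasing and is the right derivative of $\Psi$. For $2\le s\le r$, the difference
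$$\Delta_j(s)=\psi_{j+1}(s)-\psi_j(s)=b_{j+1}-b_j-j-\tfrac12+s$$
is positive for $j=1$ and negative for $j=2\ell-1$. So $1<j(s)<2\ell$. For $j=j(s)$, convexity of $(b_j)$ gives $\Delta_j(s+2)\ge\Delta_{j-1}(s)+1>0$. Therefore $j(s+2)>j(s)$.

Call $[s,s']$ *steep* if $(s'-s)(j(s')-j(s))\ge1$. Intervals of length $2$ in $[2,r]$ are steep, while those of length at most $1/(2\ell)$ are not. Divide $[2,r]$ into intervals of length $2$, and keep bisecting the steep ones. We end with a finite partition into non-steep intervals, each of which is one half of a steep interval.

Since $\sum_{i\ge0}2^{-i/2}<4$, there is an $h\in\{1,\frac12,\frac14,\dots\}$ such that the number $N$ of final intervals of length $h$ satisfies $Nh\ge(r-2)\sqrt h/4$. Thus $N\ge(r-2)/4$ and $1/h\le N^2$. Let $s_1<\dots<s_N$ be the midpoints of these intervals. The steep parent of the interval with midpoint $s_{a+2}$ lies in $[s_a,s_{a+4}]$, so
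$$j(s_{a+4})-j(s_a)\ge1/(2h). \tag{14}$$

For $s=s_a$, the slopes of $\Psi$ on $[s-h/2,s+h/2]$ are within $1/h$ of $j(s)$. Hence
$$\psi_j(s)\pm jh/2\le\Psi(s\pm h/2)\le\Psi(s)\pm j(s)h/2+\tfrac12,$$
that is,
$$\psi_j(s)\le\Psi(s)+\tfrac12-\tfrac h2|j-j(s)| . \tag{15}$$

Let $n=\lfloor\sqrt N/2\rfloor$. Then $n$ is as large as we please if $r$ is large, and $1/h\le256n^4$. For $a\le n$ and $s=s_{4na}$ put
$$E_a=\{j:|j-j(s)|<n/(4h)\}.$$
These sets are disjoint by (14), and $|E_a|\le256n^5\le n^6$. Let $z_a$ be the positive multiple of $z(s)$ for which $\|y_a\|_1=1$. By Lemma 5 and (15),
$$\|\nu(z_a)-y_a\|_1\le9e^{1/2}\,\frac{2e^{-n/8}}{1-e^{-h/2}}\le\frac{120}h\,e^{-n/8}\le n^{-8}.$$
This proves the lemma. ∎

For parameters $\kappa>0$ and $A\ge1$, and integers $i\ge0$, put
$$\alpha_i=(1+\kappa)^{-i},\qquad|y|_i=e^{-Ai}\|y\|_{1/(1-\alpha_i)},\qquad\lambda_i(x)=|\nu(x)|_i .$$
Here $|y|_0=\|y\|_\infty$. Each $\lambda_i$ is a norm on $\mathbb K^d$, and $\sum_i|y|_i\le2\|y\|_1$.

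**Lemma 7.** *For every $n_1\in\mathbb N$ and $\delta>0$ there are $\kappa$, $A$ and $n_0$ with the following property. If $n\ge n_0$ and $z_1,\dots,z_n$ are as in Lemma 6, then there are $w_1,\dots,w_{n_1}$ in their span and distinct indices $i_1,\dots,i_{n_1}$ with*
$$\lambda_{i_a}(w_a)=1,\qquad\sum_{i\ne i_a}\lambda_i(w_a)\le\delta .$$

*Proof.* Take $\kappa=1/(100n_1)$. We shall choose $A$ large, and then $n_0$ large.

The functions $\gamma_a(\alpha)=\log\|y_a\|_{1/(1-\alpha)}$ are convex on $[0,1]$, vanish at $0$, and have slopes in $[-6\log n,0]$. The integers $\lfloor-\gamma_a(\alpha_i)\rfloor$ therefore lie in $[0,6\log n]$ and vanish beyond the first $O_\kappa(\log\log n)$ indices $i$. So at most $\sqrt n$ different sequences of these integers occur, and some class of at least $\sqrt n$ indices $a$ shares one sequence. Let $\gamma$ be one of the functions $\gamma_a$ from this class.

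For $\sigma\in[\frac14,\frac12]$, let $w(\sigma)$ be the average of $\lceil n^\sigma\rceil$ vectors $z_a$ from the class, and let $y(\sigma)$ be the average of the corresponding $y_a$. By disjointness, $|y(\sigma)|_i$ is within a factor $6$ of $e^{\chi_i(\sigma)}$, where
$$\chi_i(\sigma)=-Ai+\gamma(\alpha_i)-\alpha_i\sigma\log n .$$
By (13), and since $e^{\chi_0(\sigma)}\ge n^{-7}$,
$$\sum_i\big|\lambda_i(w(\sigma))-|y(\sigma)|_i\big|\le2n^{-8}\le\frac2n\max_ie^{\chi_i(\sigma)} . \tag{16}$$

For $i\ge1$ write
$$u_i=\frac A{(\alpha_{i-1}-\alpha_i)\log n},\qquad\xi_i=\frac{\gamma(\alpha_i)-\gamma(\alpha_{i-1})}{(\alpha_{i-1}-\alpha_i)\log n}.$$
Then $u_{i+1}=(1+\kappa)u_i$, and $u_1\le1/8$ if $n_0$ is large. By convexity, $0\le\xi_i\le\xi_{i+1}\le6$. Moreover
$$\chi_i(\sigma)-\chi_{i-1}(\sigma)=A\Big(\frac{\sigma+\xi_i}{u_i}-1\Big). \tag{17}$$
This is at least $A$ when $u_i\le1/8$, and at most $-A/2$ when $u_i\ge13$. So $\max_i\chi_i(\sigma)$ is attained. Every maximizing index $i$ is positive and satisfies
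$$u_i\le\sigma+\xi_i\le\sigma+\xi_{i+1}\le u_{i+1}.$$

In particular $1/5\le u_i<u_{i+1}\le7$, which leaves at most $5/\kappa$ possible maximizing indices. The $\chi_i$ are affine, so the set of $\sigma$ at which a given $i$ maximizes is an interval. By the last display its length is at most $u_{i+1}-u_i\le7\kappa$. These intervals cover $[\frac14,\frac12]$, and those shorter than $\kappa/40$ have total length at most $1/8$. Hence at least $1/(56\kappa)\ge n_1$ of them have length at least $\kappa/40$.

Let $i$ be the index of such an interval and $\sigma$ its midpoint. For $i'\ne i$, the affine function $\chi_i-\chi_{i'}$ is nonnegative on the interval, and its slope has modulus at least $A/u_{i+1}\ge A/7$. Thus $\chi_i(\sigma)-\chi_{i'}(\sigma)\ge A\kappa/560$. We use this for the at most $6/\kappa$ indices with $u_{i'+1}>1/8$ and $u_{i'}<13$, and we use (17) for the others. This gives
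$$\sum_{i'\ne i}e^{\chi_{i'}(\sigma)-\chi_i(\sigma)}\le\frac6\kappa e^{-A\kappa/560}+2\sum_{s\ge1}e^{-As/2}.$$
Choose $A$ so that the right side is at most $\delta/100$. By (16),
$$\frac{\sum_{i'\ne i}\lambda_{i'}(w(\sigma))}{\lambda_i(w(\sigma))}\le\frac{6\delta/100+2/n}{1/6-2/n}\le\delta$$
if $n_0$ is large. Normalizing these vectors $w(\sigma)$ finishes the proof. ∎

*Proof of the Distortion Principle.* Choose an integer $Q\ge\max(2,4/\varepsilon)$. Apply Lemma 7 with $n_1=Q^{2m}$ and $\delta=1/n_1$, and then take $r$ from Lemma 6. Define
$$p_c(x)=Q^{-c}\sup_{|E|=Q^{2c}}\sum_{i\in E}\lambda_i(x)\qquad(1\le c\le m).$$
These are norms with the stated invariance.

With $C=4(3r+10)$ we have $\varphi_C(d)\ge R^{3r+10}$ for large $d$. So every subspace of dimension at least $\varphi_C(d)$ contains vectors $w_a$ as in Lemma 7. Let $z$ be the sum of $Q^{2c}$ of them. By (13), the sequence $(\lambda_i(z))$ is within $\ell_1$-distance $1$ of the indicator of a set of size $Q^{2c}$. Therefore
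$$\big|p_{c'}(z)-Q^{c-|c-c'|}\big|\le1\qquad(c'\le m).$$
Thus $p_c(z)\ge Q^c/2$, while $p_{c'}(z)\le2Q^{c-1}$ for $c'\ne c$. ∎

*Remark.* We now prove the assertion about block refinements made in §1. Fix $\beta>1/2$, and change the parameters to $\ell=\lceil\sqrt{\log d}\rceil$, $R=e^{2\ell}$ and $q_j=2\ell/j$ for $j\le2\ell$.

Let $G$ be spanned by at least $\exp((\log d)^\beta)$ disjointly supported vectors $x_i$ with $\|x_i\|_\infty=1$. The sequences $(\lfloor\log\|x_i\|_{q_j}\rfloor)_j$ take at most $(\ell^2+1)^{2\ell}$ values. For fixed $r$ and large $d$, at least $2R^r$ of the vectors share one value. By disjointness, sums of $\lceil R^s\rceil$ of them satisfy the conclusion of Lemma 5. The rest of this section uses only that conclusion, so the Distortion Principle holds for such $G$.

Apply it with $m=2$ and $\varepsilon=1/n$ to get norms $p_1^n,p_2^n$ on $F_n=\mathbb K^{d_n}$, where $d_n\to\infty$. Complete $\bigoplus F_n$ under
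$$\|(x_n)\|=\sum_np_1^n(x_n)+\sup_np_2^n(x_n).$$
The unit vector bases of the $F_n$ are $1$-unconditional. Let $G_n\subset F_{k_n}$ be block subspaces with $\dim G_n\ge\exp((\log d_{k_n})^\beta)$.

They contain unit vectors $x_n$ with $p_1^{k_n}(x_n)\ge1/2$. These are equivalent to the $\ell_1$-basis, so $(G_n)$ is not weakly null. They also contain unit vectors $x_n'$ with $p_1^{k_n}(x_n')\le1/k_n$. Then $\|\sum_{n\le N}x_n'\|=o(N)$, so $(G_n)$ is not an $\ell_1$-FDD.
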